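\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=3cm]{geometry}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[subsection]
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition.}
\newtheorem{rem}[thm]{Remark.}}
\numberwithin{equation}{subsection}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\par\vspace{1ex}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
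\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hp}{H^1_{\rm par}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\sig}{{\rm sig}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\Frob}{{\rm Frob}}

\title{On the middle convolution and the Grunwald problem\\ for special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We realize the groups $\SL_n(\FF_q)$, $q$ odd, as Galois groups with prescribed
local behaviour. For each $q$ there is a constant $b$ such that every involution
in $\SL_n(\FF_q)$ whose two eigenspaces have dimension at least $b$ is the
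complex conjugation of an $\SL_n(\FF_q)$-extension of $\QQ$. This settles all but
a bounded number of conjugacy classes, however large $n$ is. At any finite set of
places of a number field, including those dividing $q$, we solve the Grunwald
problem for sums of local representations of bounded dimension, up to a direct
summand of dimension $o(n)$. All these extensions are specializations of regular
ones. They come from convolutions whose input is a curve in a Hurwitz space.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $q$ be a power of an odd prime $p$, and let $\cV$ be a local system of
$\FF_q$-vector spaces on a punctured affine line. For a polynomial $\varphi$,
write $\cL(\varphi)$ for the rank one system of $\sqrt{\varphi}$. As $\varphi$
varies, the parabolic cohomology groups
$$ \Hp\big(\cV\otimes\cL(\varphi)\big) $$
form a new local system. If a single root of $\varphi$ moves, this is a middle
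convolution in the sense of Katz \cite{Katz96}, \cite{Katz02}. If $\cV$ is defined
over a number field, one obtains Galois representations which depend on free
parameters.

Dettweiler \cite{D08} convoluted cyclic and dihedral local systems in order to
realize $\SL_{2n+1}(\FF_q)$ regularly over $\QQ(t)$ for $q\equiv 5 \bmod 8$ and
large $n$. Later work on the determinant \cite{D15} led to the theorem of
Dettweiler and Reiter \cite{DR23} that $\SL_n(\FF_q)$ occurs regularly over
$\QQ(t)$ for odd $q>3$ and all $n$ beyond an explicit bound. See also
\cite{Nesterov}.

Once a group is known to occur, one wants to know which decomposition groups can
be prescribed. This is the {\it Grunwald problem}. For solvable groups it has been
solved, up to the Brauer--Manin obstruction, by Demeio \cite{Demeio}, following
Harpaz and Wittenberg \cite{HW}. For a group with a regular realization one can
prescribe unramified behaviour at large primes \cite{DG}. This says nothing about
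the real place or about the primes dividing the group order. Already the question
which involutions occur as complex conjugation is open in general, cf.~\cite{KM}
and \cite{HLL}.

For $\SL_n(\FF_q)$ there is a specific difficulty. Let $n_+$ and $n_-$ be the
dimensions of the eigenspaces of complex conjugation. Representations attached to
the cohomology of $\GL_n$ over $\QQ$ satisfy $|n_+-n_-|\le 1$, see \cite{CL}. For
the reduction of a motive one has $n_\pm\ge\sum_{i>j}h^{i,j}$, and this applies to
convolutions formed in characteristic zero. Lim and Maire \cite{LM} have recently
constructed $p$-adic representations with any non-scalar complex conjugation and
with image commensurable with $\GL_n(\ZZ_p)$, but the residual image is not
prescribed there. In this article the input of the convolution is defined only
modulo $p$, and we never lift it. \\

The article is organized as follows. Section~\ref{sec1} is topological:
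\begin{itemize}
\item The quadratic twists of a local system of {\it linear type} have monodromy
containing the special linear group (Thm.~\ref{big}).
\end{itemize}
Section~\ref{sec2} treats the Galois action on parabolic cohomology:
\begin{itemize}
\item We compute its determinant (Prop.~\ref{det}) and the eigenspaces of complex
conjugation (Prop.~\ref{real}).
\item We estimate the local Galois module near a nodal fibre (Prop.~\ref{degen}).
\end{itemize}
In Section~\ref{sec3} we construct the input, a local system on a ruled surface.
Section~\ref{sec4} contains the proofs of the two main results.

Let $k$ be a number field, with absolute Galois group $G_k$. We say that a property
of surjections $\rho:G_k\to\SL_n(\FF_q)$ is {\it regularly realizable} if some
regular Galois extension of $k(t)$ with group $\SL_n(\FF_q)$ has infinitely many
linearly disjoint specializations $\rho$, at points of $k$, which are surjective and
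have this property.\\

\noindent{\bf Theorem~I.} {\it For every odd prime power $q$ there is a constant
$b=b(q)$ with the following property. Let $k$ be a number field and let $n\ge 2b$.
For each real place $v$ of $k$, let $c_v\in\SL_n(\FF_q)$ be an involution whose two
eigenspaces have dimension at least $b$. Then the property
$$ \rho \mbox{ maps complex conjugation at $v$ to a conjugate of $c_v$, for all real $v$,} $$
is regularly realizable.}\\

\noindent{\bf Theorem~II.} {\it Fix an odd prime power $q$, a number field $k$, a
finite set $S$ of places of $k$, an integer $r\ge1$ and a real number $\epsilon>0$.
Then the following holds for all sufficiently large $n$. For $v\in S$, let
$\sigma_v:G_{k_v}\to\GL_n(\FF_q)$ be any direct sum of continuous representations
of dimension at most $r$. Then the property
$$ \rho|_{G_{k_v}} \mbox{ and } \sigma_v \mbox{ have a common direct summand of
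dimension } \ge(1-\epsilon)n, \mbox{ for all } v\in S, $$
is regularly realizable.}\\

Thus there are surjections $G_\QQ\to\SL_n(\FF_q)$ for which $n_-$ stays bounded as
$n\to\infty$. There are also surjections for which the decomposition group at $p$
fixes a subspace of dimension $(1-o(1))n$ pointwise. We have not found in the
literature any such surjections, for odd $q$, with $n_-=o(n)$. The $\sigma_v$ in
Theorem~II may be wildly ramified and need not be semisimple. The theorems fall
short of the full Grunwald problem. In particular we do not obtain totally real
fields (see Rem.~\ref{limit}), and we do not compute the constants.

The idea of the proofs is the following. Over a local field, patching gives covers
of the line with unipotent local monodromy whose parabolic cohomology is, for the
most part, a given Galois module. We do not know how to find such covers over $k$.
But they all lie in one geometrically irreducible Hurwitz space, hence on a curve
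$C$ over $k$. This gives a local system on $C\times\PP^1$, which we restrict to the
graph of a function $f$ on $C$. These functions form a rational variety. As the
degree of $f$ grows, the part of the cohomology which is due to the unknown curve
$C$ stays bounded, and the rest can be made to come from the chosen fibres.

Several ingredients have precedents. The monodromy of quadratic twists modulo a
prime was studied by Hall \cite{Hall} in the self-dual case. Our use of two opposite
unipotent radicals is modelled on Venkataramana \cite{Venk}. Local constants were
applied to the determinant of a convolution in \cite{D15}. Patching is due to
Harbater \cite{Harbater}, covers with a prescribed fibre to Colliot-Th\'el\`ene
\cite{CT}, and the smoothing of combs over local fields to Koll\'ar \cite{Kollar}.
The rational function in Section~\ref{proofI} is of the kind introduced by Newman
\cite{Newman}.

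\section{Convolution of local systems}\label{sec1}

Throughout the article, local systems and representations have coefficients in
$\FF_q$ unless stated otherwise. In this section we work with the analytic topology
over $\CC$.

\subsection{Some notation.}
Let $\cV$ be a local system on a dense open subset $j:U\to X$ of a smooth projective
curve of genus $g$. We put $\Hp(\cV)=\Hp(X,\cV):=H^1(X,j_*\cV)$. This is a subspace
of $H^1(U,\cV)$, and it is dual to $\Hp(\cV^\vee)$. The {\it drop} of $\cV$ at a point
is the codimension of the invariants of the local monodromy. If $\cV$ and $\cV^\vee$
have no global sections, then
\begin{equation}\label{rank}
\dim\Hp(\cV)=(2g-2)\,\rk(\cV)+\sum_{x\in X}{\rm drop}_x(\cV).
\end{equation}

\begin{defn}
A local system with stalk $V$ is of {\it linear type} if $V$ is a simple
$\FF_p[\pi_1]$-module with endomorphism ring $\FF_q$, and if $V$ and $V^\vee$ are not
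isomorphic as $\FF_p[\pi_1]$-modules.
\end{defn}

\begin{lem}\label{induced}
Let $\pi:C\to\PP^1$ be a finite map from a connected curve. Let $\cA$ be a local
system of rank $a\ge3$ on an open subset of $C$ whose monodromy group is
$G=\SL_a(\FF_q)$, and assume that $G$ is simple. Suppose that some unramified fibre
of $\pi$ contains exactly one point at which $\cA$ has nontrivial local monodromy.
Then $\pi_*\cA$ is of linear type.
\end{lem}

\proof The group $G$ is transitive on the nonzero vectors of $A=\FF_q^a$. The
stabilizer of $v\neq0$ has fixed space $\FF_qv$ in $A$ and fixed space $0$ in
$A^\vee$. Hence $A$ is a simple $\FF_p[G]$-module with endomorphism ring $\FF_q$,
and it is not isomorphic to $A^\vee$.

The stalk of $\pi_*\cA$ is a sum $A_1\oplus\dots\oplus A_d$ whose summands are
permuted transitively. A loop around the given fibre acts nontrivially on one
summand, say $A_1$, and as the identity on the others. Since $G$ is simple, its
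conjugates under the stabilizer of $A_1$ generate $\SL(A_1)$. So the monodromy group
contains $G^d$. The $A_i$ and $A_i^\vee$ are $2d$ pairwise non-isomorphic simple
$\FF_p[G^d]$-modules, and the claim follows from transitivity. \Endproof

\subsection{The monodromy of quadratic twists.}
Let $\Sigma\subset\PP^1$ be a finite set containing $\infty$, and let $\kappa\ge4$ be
even. Let $T$ be the space of monic polynomials
$\varphi=\prod_{i=1}^\kappa(x-y_i)$ with distinct roots outside $\Sigma$. For a local
system $\cV$ on $\PP^1\setminus\Sigma$, the groups $\Hp(\cV\otimes\cL(\varphi))$ form
a local system on $T$, cf.~\cite{DW}.

\begin{thm}\label{big}
If $\cV$ is of linear type, then the image of $\pi_1(T,\varphi)$ in the automorphism
group of $W=\Hp(\cV\otimes\cL(\varphi))$ contains $\SL(W)$.
\end{thm}

\proof Let $\Gamma$ be this image. Put $\cK=\cV\otimes\cL(\varphi)$ and
$$ \cV'=\cV\otimes\cL\Big(\prod_{i\ge3}(x-y_i)\Big),\qquad
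X=\PP^1\setminus(\Sigma\cup\{y_3,\dots,y_\kappa\}),\qquad W'=\Hp(\cV'). $$
The system $\cV'$ on $X$ is of linear type. Its monodromy group $G'\le\GL(V)$ contains
$-1$, the local monodromy at $y_3$. Hence all cohomology groups of $G'$ with values in
$V$ or $V^\vee$ vanish. Since $\cV$ is not constant, \eqref{rank} shows that $W'\ne0$.

{\it Step 1: the flag of an arc.} Let $\gamma\subset X$ be an embedded arc from $y_1$
to $y_2$. Outside $\gamma$ we have $\cK\simeq\cV'$. Put
$W_2=H^1_c(\PP^1\setminus\gamma,j_*\cK)$. The sheaf $j_*\cK$ vanishes at the ends of
$\gamma$, whereas $\cV'$ is constant along $\gamma$. So the excision sequences of
$j_*\cK$ and $j_*\cV'$ read
$$ 0\to W_2\to W\to H^1(\gamma,j_*\cK)\to 0,\qquad 0\to V\to W_2\to W'\to0, $$
and $H^1(\gamma,j_*\cK)\simeq V$. Let $W_1\subset W_2$ be the image of $V$. It is also
the image of $H^1_c(R,\cK)\simeq V$, where $R$ is a thin open annulus which closely
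surrounds $\gamma$.

The same construction for $\cV^\vee$ gives a flag $W_1^*\subset W_2^*$ in $W^\vee$.
The cup product on $W_2\times W_2^*$ factors through $W'\times\Hp(\cV'^\vee)$. By
comparing dimensions, we see that $W_2^*$ and $W_1^*$ are the annihilators of $W_1$
and $W_2$. Let $U_\gamma$ be the group of all automorphisms of $W$ which preserve the
flag $W_1\subset W_2$ and act trivially on its three graded pieces.

{\it Step 2: $\Gamma$ contains $U_\gamma$.} Moving $y_1$ and $y_2$ along $\gamma$, we
may assume that $\gamma$ is a short segment $[z-\delta,z+\delta]$. Outside this
segment, $\sqrt{(x-z)^2-\delta^2}$ has a unique branch asymptotic to $x$. So the
isomorphism $\cK\simeq\cV'$ is continuous in $z$. Translating the segment along loops
in a compact deformation retract of $X$, we obtain a homomorphism
$\pi_1(X,z)\to\Gamma$ whose image preserves the flag.

The space $W_2=H^1(\PP^1,\{z\};j_*\cV')$ consists of the cocycles
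$c:\pi_1(X,z)\to V$ with parabolic class, and $W_1$ consists of the coboundaries. A
loop acts on cocycles by change of base point, that is, by conjugation. Let $\Pi$ be
the kernel of $\pi_1(X,z)\to G'$. For $\alpha\in\Pi$ we have
$$ c(\alpha^{-1}\beta\alpha)=c(\beta)+(\beta-1)\,c(\alpha). $$
Thus $\alpha$ is trivial on $W_1$ and on $W'$, and $\alpha-1:W'\to W_1$ is, up to
sign, the evaluation $[c]\mapsto c(\alpha)$. The same holds for
$W_2^*=(W/W_1)^\vee$. It follows that $\Pi$ maps into $U_\gamma$. Modulo the subgroup
$Z=\Hom(W/W_2,W_1)$ of $U_\gamma$, this map is identified with the pair of
evaluations
$$ e:\Pi\longrightarrow\Hom(W',V)\oplus\Hom\big(\Hp(\cV'^\vee),V^\vee\big)
\simeq U_\gamma/Z. $$

The image of $e$ is an $\FF_p[G']$-submodule of a direct sum of copies of $V$ and
$V^\vee$. Suppose that it is proper. Then it is killed by a nonzero
$\FF_p[G']$-homomorphism to $V$ or to $V^\vee$. Since $\cV'$ is of linear type, such a
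homomorphism is the evaluation at a nonzero class $[c]$ in $W'$ or in
$\Hp(\cV'^\vee)$. Then $c$ vanishes on $\Pi$, so $[c]$ comes from $H^1(G',V)=0$ or
from $H^1(G',V^\vee)=0$. This is a contradiction, and $e$ is surjective.

The commutator of lifts of $u\in\Hom(W',W_1)$ and $u'\in\Hom(W/W_2,W')$ is
$u\circ u'\in Z$. Since $W'\ne0$, these elements generate $Z$. Hence
$U_\gamma\le\Gamma$.

{\it Step 3: a second arc.} Let $\gamma'$ be an arc from $y_2$ to $y_3$ which meets
$\gamma$ only in $y_2$ and avoids the other singular points. By symmetry,
$U_{\gamma'}\le\Gamma$. The arc $\gamma'$ crosses the annulus $R$ exactly once, so the
restriction $W_1(\gamma)\to H^1(\gamma',j_*\cK)$ is bijective. Thus
$W=W_1(\gamma)\oplus W_2(\gamma')$, and likewise with the arcs exchanged. We get
$$ W=W_1(\gamma)\oplus\big(W_2(\gamma)\cap W_2(\gamma')\big)\oplus W_1(\gamma'), $$
and $U_\gamma$, $U_{\gamma'}$ are the upper and lower block unitriangular groups. They
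contain all elementary matrices whose two indices lie in different blocks. The other
elementary matrices are commutators of these. \Endproof

\section{Convolution of \'etale sheaves}\label{sec2}

\subsection{Conventions.}\label{conv}
Base fields have characteristic zero, and $\omega$ is the cyclotomic character modulo
$p$. Cohomology groups of curves are taken over an algebraic closure and are viewed as
Galois modules. A {\it local field} is $\RR$ or a finite extension of some $\QQ_\ell$.
We use two standard facts.

First, let $\cV$ be a local system on the complement of a divisor $\cD$ in a smooth
proper family of curves, with $\cD$ finite \'etale over the base. Then $j_*\cV$
commutes with base change and is lisse on $\cD$, and the groups $\Hp$ of the fibres
form a local system on the base (\cite{Katz80}, 4.7.1).

Second, let $K$ be a local field and let $\cV$ be a local system on a $K$-variety $T$.
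Then the isomorphism class of the $G_K$-module $\cV_t$ is a locally constant function of
$t\in T(K)$, by Krasner's lemma.

\subsection{The determinant.}\label{secdet}
Let $C$ be a smooth projective geometrically connected curve of genus $g$ over a number
field $k$, and let $T$ be a smooth $k$-variety. Let $\cD$ and $\cE\ne\emptyset$ be
disjoint divisors in $C\times T$ which are finite \'etale over $T$. Suppose that we are
given:
\begin{itemize}
\item a local system $\cA$ on the complement of $\cD$, defined by a homomorphism to
$G=\SL_a(\FF_q)$ with $a\ge3$, whose local monodromy along $\cD$ is unipotent of
drop $m$;
\item a rank one system $\cL$ of order two on the complement of $\cE$, with local
monodromy $-1$ along $\cE$.
\end{itemize}
Let $\cW$ be the local system on $T$ with stalks $\Hp(C,\cA\otimes\cL)$. Put
$\lambda=\det(j_*\cA|_\cD)$ and $h=2g-2+\deg\cE$. Write ${\rm pr}:\cD\to T$ for the
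projection and $\Nm$ for the norm of rank one systems along ${\rm pr}$.

\begin{prop}\label{det}
One has
$\det\cW\simeq\FF_q(-ah/2)\otimes\det({\rm pr}_*\cL)^{m}\otimes\Nm(\lambda)^{-1}$.
\end{prop}

\proof After spreading out, Chebotarev's theorem reduces us to the same assertion for
one fibre over a finite field of characteristic prime to $2|G|$. Let
$U=C\setminus(\cD\cup\cE)$. For a local system $\cV$ on $U$ put
$d(\cV)=\det(-\Frob\mid R\Gamma_c(U,\cV))$. We claim that
\begin{equation}\label{eqdet}
d(\cA\otimes\cL)=d(\cL)^a.
\end{equation}

By \cite{Green}, Thm.~1, the sum of the Teichm\"uller lifts of the eigenvalues is a
virtual character of $G$. Subtract $a$ times the trivial character and call the result
$R$. Then $R$ has dimension zero, and its determinant is trivial because $G$ is perfect.
The function $d$ is multiplicative in exact sequences and commutes with reduction
modulo $p$. So \eqref{eqdet} follows from $d(R\otimes\cL)=1$, where $\cL$ is now viewed
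in characteristic zero.

At each closed point of $C$, the image of inertia in $G$ is a normal $p$-subgroup of
the image of the decomposition group. It acts trivially on the semisimplification of
$\FF_q^a$. Hence $R$ restricts to an {\it unramified} virtual representation of every
decomposition group. By the product formula for representations with finite image
(\cite{Deligne}; \cite{Tate}, 3.4 and 3.5), the number $d(R\otimes\cL)^{-1}$ is a
product of local constants, namely $\varepsilon$ at the points of $U$ and
$\varepsilon_0$ at the others. For unramified $R$, the local constant of $R\otimes\cL$
is the $(\dim R)$-th power of that of $\cL$, multiplied by a power of
$\det R(\Frob)$. All factors are therefore equal to $1$, which proves \eqref{eqdet}.

The sheaves $j_*(\cA\otimes\cL)$ and $j_*\cL$ vanish on $\cE$ and have cohomology only
in degree one. On $\cD$, the sheaf $j_*\cA$ has rank $a-m$. By excision,
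\begin{eqnarray*}
\det R\Gamma_c(U,\cA\otimes\cL)^{-1}&=&
\det\cW\otimes\det({\rm pr}_*\cL)^{a-m}\otimes\Nm(\lambda),\\
\det R\Gamma_c(U,\cL)^{-1}&=&\det\Hp(\cL)\otimes\det({\rm pr}_*\cL).
\end{eqnarray*}
The space $\Hp(\cL)$ has dimension $h$ and a perfect alternating pairing with values in
$\FF_q(-1)$, so its determinant is $\FF_q(-h/2)$. Now apply \eqref{eqdet}. The signs in
the definition of $d$ cancel, because the Euler characteristic of $\cA\otimes\cL$ on $U$
is $a$ times that of $\cL$. \Endproof

\subsection{Complex conjugation.}
For a $G_\RR$-module $W$, let $n_\pm(W)$ be the dimensions of the eigenspaces of
complex conjugation, and put $\sig(W)=n_+(W)-n_-(W)\in\ZZ$.

Consider a real fibre in the situation of Section~\ref{secdet}, and let
$x\in\cD(\RR)$. The complex conjugations on the stalks of $\cA$ just left and just
right of $x$, compared along a half circle, differ by the local monodromy. Since this
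has odd order, they are conjugate. Therefore
$$ \tau(x):=\sig(\cA_y)-\sig((j_*\cA)_x),\qquad y\ne x \mbox{ real and close to } x, $$
is well defined. It is the signature of $\cA_y/(j_*\cA)_x$, so $|\tau(x)|\le m$. The
same definition applies to a smooth divisor with such local monodromy in any smooth
real variety. The function $\tau$ is locally constant on the real points of the divisor,
and it is unchanged by restriction to a transversal curve.

\begin{prop}\label{real}
One has $\ \sig\,\Hp(C,\cA\otimes\cL)=\sum_{x\in\cD(\RR)}\sig(\cL_x)\,\tau(x)$.
\end{prop}

\proof Choose a triangulation of $C(\CC)$ which is invariant under conjugation, has
$C(\RR)$ as a subcomplex, and has the points of $\cD\cup\cE$ among its vertices. Use it
to compute the cohomology of $j_*(\cA\otimes\cL)$. The signature is additive since $p$
is odd, and a pair of conjugate cells contributes zero. As $H^0=H^2=0$, the signature of
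$H^1$ is the sum of the signatures of the stalks on the real edges, minus the
corresponding sum over the real vertices.

Assign half of each edge to each of its ends. A vertex outside $\cD\cup\cE$ then
contributes zero. So does a vertex in $\cE$, where the stalk vanishes and the two
adjacent signatures are opposite. A vertex $x\in\cD$ contributes
$\sig(\cL_x)\tau(x)$. \Endproof

\subsection{Local Galois modules near a nodal fibre.}
Let $K$ be a local field and let $M\ne0$ be a representation of $G_K$.

\begin{defn}
The {\it defect} of a representation $W$ of $G_K$ is $\delta_M(W)=\dim W-e\dim M$, where
$e$ is maximal such that $M^e$ is a direct summand of $W$.
\end{defn}

Clearly $\delta_M(W\oplus W')\le\delta_M(W)+\delta_M(W')$.

\begin{lem}\label{defect}
There is a constant $c(M)$ such that every homomorphism $u:W'\to W$ of representations
of $G_K$ satisfies
$$ |\delta_M(W)-\delta_M(W')|\le c(M)\,(\dim\ker u+\dim{\rm coker}\,u). $$
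\end{lem}

\proof Factor $u$ through its image. Since $\delta_M(W)=\delta_{M^\vee}(W^\vee)$, it is
enough to treat a surjection. Let $R$ be its kernel.

Let $M\otimes E$ be a direct summand of $W'$, where $E$ has trivial action. The
projection of $R$ to $M\otimes E$ lies in $M\otimes E_0$ for a subspace $E_0$ of
dimension at most $\dim M\cdot\dim R$. The split surjection $W'\to M\otimes(E/E_0)$
factors through $W$. So $M\otimes(E/E_0)$ is a direct summand of $W$.

Conversely, let $M\otimes E$ be a direct summand of $W$. Its preimage in $W'$ is an
extension by $R$, whose class is a linear map $E\to\Ext^1(M,R)$. Let $E_1$ be the kernel.
Then $M\otimes E_1$ lifts to $W'$ and is a direct summand there. By local duality and the
local Euler characteristic formula, the dimension of $\Ext^1(M,R)=H^1(G_K,M^\vee\otimes R)$
is at most $c_K\dim M\cdot\dim R$, where $c_K$ depends only on $K$. \Endproof

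\begin{prop}\label{degen}
Let $B$ be a smooth curve over $K$ and let $0\in B(K)$. Let $\cX\to B$ be a flat
projective family of curves which is smooth outside $0$ and whose fibre $X_0$ has $e$
geometric nodes and no other singularities. Let $\cD$ be a divisor in the smooth locus
which is finite \'etale over $B$, and let $\cK$ be a local system of rank $a$ on
$\cX\setminus\cD$. If $\tilde X_0$ is the normalization of $X_0$, then
$$ \delta_M\big(\Hp(X_\beta,\cK)\big)\le\delta_M\big(\Hp(\tilde X_0,\cK)\big)+2ae\,c(M) $$
for all $\beta\ne0$ in a neighbourhood of $0$ in $B(K)$.
\end{prop}

\proof Put $H=H^1(X_0,j_*\cK)$. The map $H\to\Hp(\tilde X_0,\cK)$ is surjective, and its
kernel has dimension at most $ae$. The vanishing cycles of $j_*\cK$ are supported at the
nodes. At each node they are concentrated in degree one and have dimension $a$. So the
specialization map from $H$ to the $H^1$ of the geometric generic fibre is injective, with
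cokernel of dimension at most $ae$.

Consequently, on an \'etale neighbourhood $B'\to B$ of $0$ with residue field $K$, the
first higher direct image of $j_*\cK$ contains a local system whose stalk at $0$ is $H$. The
map $B'(K)\to B(K)$ is a local homeomorphism. By Section~\ref{conv}, the $G_K$-module $H$
embeds into $\Hp(X_\beta,\cK)$ with codimension at most $ae$ for all $\beta\neq0$ near $0$.
Apply Lemma~\ref{defect} twice. \Endproof

\section{Local systems on a ruled surface}\label{sec3}

In this section we fix an integer $m\ge1$ and a prime $a>\max(q,2m+2)$. The group
$G=\SL_a(\FF_q)$ is simple and has trivial Schur multiplier, and
$\GL_a(\FF_q)=G\times\FF_q^\times$. Thus
$$ \cC=\{u\in G\mid (u-1)^2=0,\ \rk(u-1)=m\} $$
is a single conjugacy class. It consists of elements of order $p$ and is stable under
powers prime to $p$. Put $\mu=\{1\}$ if $m$ is even and $\mu=\{\pm1\}$ if $m$ is odd.

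\subsection{A Hurwitz space.}
Consider geometrically connected $G$-covers of $\PP^1$ with $N$ branch points, all with
local monodromy in $\cC$. Since $G$ has trivial centre and $\cC$ is rational, these covers
have a fine moduli space over $\QQ$. It is finite \'etale over the space of $N$-element
subsets of $\PP^1$, see \cite{FV} and \cite{RW}.

Such a cover defines a local system $\cA$ of rank $a$, and a rank one system
$\lambda=\det(j_*\cA|_\cD)$ on the branch divisor $\cD$. An {\it orientation} is a reduction
of the structure group of $\lambda$ from $\FF_q^\times$ to $\mu$. Orientations are the
sections of a finite \'etale torsor on $\cD$. By Weil restriction, the oriented covers also
have a fine moduli space $H_N$ over $\QQ$, finite \'etale over the previous one.

\begin{prop}\label{irred}
For all large $N$, the smooth variety $H_N$ is geometrically irreducible.
\end{prop}

\proof We use the Conway--Parker theorem in the following form. Any two sufficiently long
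tuples in $\cC$ which have the same length and the same product, and each of which generates
$G$, are in the same braid orbit. This is the case of a perfect group with trivial multiplier
in \cite{Wood}, Thms.~2.5 and 3.1; compare the appendix of \cite{FV}. Also, since $G$ is
simple, each element of $G$ is a product of exactly $s$ elements of $\cC$, for every large $s$.

A point of $H_N(\CC)$ over a given set of branch points is represented by a generating tuple
$(u_1,\dots,u_N)\in\cC^N$ with product one, together with generators $o_i$, taken modulo
$\mu$, of the lines $\det\ker(u_i-1)$. The standard braids act on two neighbouring entries by
$$ \big((u,o),(u',o')\big)\longmapsto\big((uu'u^{-1},uo'),(u,o)\big). $$
The action on the underlying tuples is transitive. It remains to multiply a single $o_i$ by an
arbitrary element of $\FF_q^\times$, leaving everything else unchanged. Braids commute with
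such multiplications, if one follows the strands. So we may first apply any braid.

Move the $i$-th strand to the first position and call its entry $(u,o)$. Let
$\alpha\in\FF_q^\times$. In a Jordan basis, the centralizer of $u$ in $G$ contains the matrices
${\rm diag}(X,X,Y)$ with $X\in\GL_m$, $Y\in\GL_{a-2m}$ and $\det(X)^2\det(Y)=1$. Such a matrix
has determinant $\det(X)^{-1}$ on $\ker(u-1)$. Choose one, say $w$, for which this determinant
is $\alpha$.

The last $N-1$ entries generate $G$. By the Conway--Parker theorem we may braid them so that
they begin with a block of length $s$ and product $w$. Now let the first strand encircle this
block once. This replaces $(u,o)$ by $(wuw^{-1},wo)=(u,\alpha o)$ and applies $u$ to each
entry of the block. After $p$ turns the block is restored, including its orientations, and $o$
has been multiplied by $\alpha^p$. Every element of $\FF_q^\times$ has this form. \Endproof

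\subsection{Patching.}\label{patch}
Let $K$ be a field of characteristic zero, and let $G_K$ act on $A_0=\FF_q^a$ through $G$.
Suppose that we are given finitely many distinct closed points $z_j$ of $\Aff^1_K$, with
residue fields $K_j\subset\bar K$, together with integers $N_j\ge2$ and elements $u_j\in\cC$,
such that:
\begin{enumerate}
\item[(a)] the $u_j$ generate $G$;
\item[(b)] $\sigma u_j\sigma^{-1}=u_j^{\omega(\sigma)}$ on $A_0$, for all $\sigma\in G_{K_j}$;
\item[(c)] the determinant of $G_{K_j}$ on $A_0/\ker(u_j-1)$ takes values in $\mu$.
\end{enumerate}
Put $N=\sum_j[K_j:K]N_j$. Let $\cX\to\Aff^1_\beta$ be the blow-up of $\PP^1_x\times\Aff^1_\beta$
in the points $(z_j,0)$. Let $\cD$ be the strict transform of the lines $x=z_j+i\beta$,
$1\le i\le N_j$, and of their conjugates. The fibre $X_0$ consists of a {\it spine} $\PP^1_K$
and of {\it teeth} $\PP^1_{K_j}$. In the coordinate $w=(x-z_j)/\beta$, the $j$-th tooth meets the
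spine at $w=\infty$ and meets $\cD$ at $w=1,\dots,N_j$.

As $p$ is odd, there are integers $e_1,\dots,e_{N_j}$ prime to $p$ with sum zero. The
$\mu_p$-torsor $y^p=\prod_i(w-i)^{e_i}$ on the punctured tooth has the rational point $y=1$
above $\infty$. Let $\chi_j$ be the corresponding Kummer cocycle. By (b) there is a
$G_{K_j}$-equivariant isomorphism $\iota_j:\mu_p\to\langle u_j\rangle$. Then
$\sigma\mapsto\iota_j(\chi_j(\sigma))\cdot\sigma|_{A_0}$ is a homomorphism from the fundamental
group of the punctured tooth to $G$, with fibre $A_0$ at $\infty$. We glue these torsors to the
constant torsor $A_0$ on the spine and obtain a $G$-cover of $X_0$.

\begin{lem}\label{glue}
Over an \'etale neighbourhood $(B,0)$ of $0\in\Aff^1$ with residue field $K$, this cover extends
to a $G$-cover of $\cX_B$ branched along $\cD$. The extension can be oriented, and it defines a
morphism $B\setminus\{0\}\to H_N$.
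\end{lem}

\proof The cover is \'etale at the nodes and tame along $\cD$. Hence it lifts to $K[[\beta]]$, see
\cite{Wewers}. Artin approximation gives an extension over some $B$. By (a), the covering curve
over $0$ is geometrically connected. It is also reduced, so the nearby fibres are geometrically
connected. At the branch points of the $j$-th tooth, the stalk of $j_*\cA$ is the
$G_{K_j}$-module $\ker(u_j-1)$. By (c) there is an orientation over $0$. It extends after
replacing $B$ by a smaller \'etale neighbourhood. \Endproof

\begin{prop}\label{seeds}
For all sufficiently large $N$ the following holds.
\begin{enumerate}
\item[{\rm (i)}] The variety $H_N$ has a zero-cycle of degree one.
\item[{\rm (ii)}] Let $K$ be a given local field, and let $M$ be a given $m$-dimensional
representation of $G_K$ with trivial determinant. There is a constant $c_1$, independent of $N$,
such that $\delta_M(\Hp(\PP^1,\cA))\le c_1$ on a nonempty open subset of $H_N(K)$.
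\item[{\rm (iii)}] Let $m\le2$. On a nonempty open subset of $H_N(\RR)$, every branch point $x$ is
real and satisfies either $|x|<1$ and $\tau(x)=m$, or $|x|>1$ and $\tau(x)=-m$.
\end{enumerate}
\end{prop}

\proof First let $K$ be any field of characteristic zero, and let $M$ be an $m$-dimensional
representation with trivial determinant. Put $A_0=M(1)\oplus M\oplus R$, where $R$ is the sum of
$\omega^{-m}$ and of $a-2m-1$ trivial characters. A primitive $p$-th root of unity gives a linear
isomorphism $M\to M(1)$. Let $u_1$ be the identity plus this map, and take $K_1=K$. Then (b) and
(c) hold for $j=1$, because $A_0/\ker(u_1-1)=M$.

Choose generators $u_2,\dots,u_s\in\cC$ of $G$. For $j\ge2$ put $N_j=2$, and let $K_j$ be a fixed
finite extension over which $A_0$ and $\omega$ are trivial. As $N_1$ varies, $N$ takes every large
value, while the number of nodes of $X_0$ stays fixed.

For (i), take $K=\QQ$ and $M$ trivial. On a smooth completion of $B$, the point $0$ is linearly
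equivalent to a divisor supported in $B\setminus\{0\}$. Push this divisor forward to $H_N$.

For (ii), note that on the first tooth there is an exact sequence
$$ 0\to M(1)\oplus R\to j_*\cA\to j_!M\to0, $$
whose first term is geometrically constant. All branch points of this tooth are rational, so
$H^1(\PP^1,j_!M)\simeq M^{N_1-1}$. Thus $\Hp$ of the first tooth is a submodule of $M^{N_1-1}$ of
codimension at most $a$. Its defect is at most $a\,c(M)$ by Lemma~\ref{defect}. The other components
do not depend on $N$. Now Prop.~\ref{degen} gives points of $H_N(K)$ with bounded defect. The
condition is open by Section~\ref{conv}.

For (iii), let $A_0=A^+\oplus A^-$, where complex conjugation acts by $\pm1$ on $A^\pm$ and
$\dim A^-=2$. The groups $U^+=1+\Hom(A^+,A^-)$ and $U^-=1+\Hom(A^-,A^+)$ are inverted by complex
conjugation. Each of them is generated by its elements in $\cC$, and together they generate $G$.
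Take these elements as the $u_j$. Choose real points $z_j$, with $|z_j|<1$ if $u_j\in U^+$ and
$|z_j|>1$ if $u_j\in U^-$. For $u_j\in U^\pm$, the module $A_0/\ker(u_j-1)$ is an $m$-dimensional
quotient of $A^\pm$. So (c) holds, and $\tau=\pm m$ on this tooth. The covers with small real
$\beta\neq0$ have the stated property, which is an open condition. \Endproof

\subsection{The surface.}
Let $k$ be a number field and let $S$ be a finite set of places. Let $N$ be large, and let
$\Omega_v\subset H_N(k_v)$ be nonempty and open for $v\in S$.

\begin{prop}\label{surface}
There are a smooth projective geometrically connected curve $C$ over $k$, a dense open subset
$C^\circ$ and a morphism $C^\circ\to H_N$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] For $v\in S$, a nonempty open subset of $C^\circ(k_v)$ maps into $\Omega_v$.
\item[{\rm (ii)}] The curve $C$ has a divisor of degree one, and its genus $g$ satisfies
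$g\equiv1\bmod (p-1)$.
\item[{\rm (iii)}] Let $\Delta\subset C\times\PP^1$ be the closure of the branch divisor of the
induced family of covers. Then its $G$-torsor, and hence $\cA$, extends to
$(C\times\PP^1)\setminus\Delta$.
\end{enumerate}
\end{prop}

\proof The variety $H_N$ is finite \'etale over an open subset of a projective space. So each
$\Omega_v$ contains a point which is algebraic over $k$. Let $Z$ be the finite set of closed points
of $H_{N,k}$ formed by these points and by the support of a zero-cycle of degree one. By
Prop.~\ref{irred} and Bertini's theorem \cite{AK}, $Z$ lies on a smooth geometrically irreducible
curve $C_1^\circ\subset H_{N,k}$. Let $C_1$ be its smooth completion and $g_1$ its genus.

Put $e=2(p-1)|G|$. Take an effective divisor $E$ of large degree on $C_1^\circ\setminus Z$. By
Riemann--Roch and Bertini there is a function $u\in k(C_1)$ with polar divisor $eE$ which equals $1$
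on $Z$, vanishes on $C_1\setminus C_1^\circ$, and has only simple zeros. Let $C\to C_1$ be the cover
$y^e=u$, and let $C^\circ$ be the preimage of $C_1^\circ$.

This cover is totally ramified at the zeros of $u$ and unramified elsewhere. So $C$ is geometrically
connected, and $2g-2=e(2g_1-2)+(e-1)e\deg E$ is divisible by $2(p-1)$. The points of $Z$ lift to $C$
with the same residue fields. This gives (i) and (ii). By Abhyankar's lemma, the $G$-cover is
unramified at the generic point of each fibre $\{y\}\times\PP^1$ with $y\notin C^\circ$. Purity of the
branch locus gives (iii). \Endproof

\section{Applications to the inverse Galois problem}\label{sec4}

\subsection{A rational family with group $\SL_n(\FF_q)$.}\label{family}
Let $m'$ be $1$ or a prime greater than $q$. We take $m=m'$ to treat odd $n$ and $m=2m'$ to treat
even $n$. Let $a$ be as in Section~\ref{sec3}, let $N>a$ be a large prime, and let $C,\Delta,\cA$ be as
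in Prop.~\ref{surface}. The sets $\Omega_v$ will be specified below.

Since $C$ has line bundles of every degree, there is a morphism $\pi:C\to\PP^1$ of some prime degree
$d>N$. Let $\nu\ge0$ be the intersection number of $\Delta$ with $C\times\{{\rm point}\}$. All these
data are fixed from now on. A quantity is called {\it bounded} if it is bounded in terms of them.

Let $\cN$ be a line bundle of degree $D\ge2g+1$ on $C$, and let $\kappa$ be a positive multiple of
$2(p-1)$. Let $\cP$ be the variety of triples $(s,s',\varphi)$, where $s,s'\in H^0(C,\cN)$ and
$\varphi$ is a polynomial of degree $\kappa$, subject to the following conditions.
\begin{enumerate}
\item[(P1)] The sections $s,s'$ have no common zero. The graph of $f=s/s'$ meets $\Delta$
transversally, and only above $C^\circ$. We write $Z_f\subset C$ for the projection of the
intersection. It consists of $\nu+ND$ geometric points.
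\item[(P2)] The zeros of $\varphi\circ\pi$ are simple and lie outside $Z_f$.
\end{enumerate}
Then $\cP$ is open in an affine space over $k$. We call $f$ {\it general} if (P1) holds, $\pi$ is
injective on $Z_f$, and $\pi(Z_f)$ contains neither $\infty$ nor a branch point of $\pi$.

The general $f$ form a dense open set. Indeed, $\cN$ is very ample and $\Delta$ has no vertical
component. So passing through a given point of $\Delta$ is one linear condition on $(s,s')$, and only
finitely many points have to be avoided. A common zero, a tangency with $\Delta$, and the passage
through points of $\Delta$ above two distinct points of a fibre of $\pi$ each impose two independent
linear conditions, and each can occur only in a one-parameter family of positions.

Write $f^*\cA$ for the restriction of $\cA$ to the graph of $f$. Let $\cW$ be the local system on $\cP$
with stalks
$$ \Hp\big(C,f^*\cA\otimes\cL(\varphi\circ\pi)\big)=\Hp\big(\PP^1,(\pi_*f^*\cA)\otimes\cL(\varphi)\big). $$
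As $\kappa$ is even, the twist is unramified above $\infty$. By \eqref{rank}, the rank of $\cW$ is
\begin{equation}\label{n}
n=a(2g-2+d\kappa)+m(\nu+ND).
\end{equation}
Our choices imply that $\gcd(2ad(p-1),mN)=\gcd(2,m)$. Hence {\it every sufficiently large
$n\equiv m\bmod2$ has the form \eqref{n} with $\kappa\le2(p-1)mN$.} We always choose $D$ and $\kappa$ in
this way. Then $n-mND$ is nonnegative and bounded. Put $\cW^\natural=\cW\otimes\det\cW$.

\begin{prop}\label{main}
\begin{enumerate}
\item[{\rm (i)}] If $m$ is even, then $\det\cW$ is trivial. If $m$ is odd, then $\det\cW$ is the product
of a character of order at most two which depends only on $f$, and of the quadratic character of
$\prod_{y\in Z_f}\varphi(\pi(y))$. (The product is taken where $\infty\notin\pi(Z_f)$.)
\item[{\rm (ii)}] The geometric and the arithmetic monodromy group of $\cW^\natural$ are both equal to
$\SL_n(\FF_q)$.
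\item[{\rm (iii)}] Let $P_v\in\cP(k_v)$ be given for finitely many places $v$. Then the property that
$\rho|_{G_{k_v}}\simeq\cW^\natural_{P_v}$ for these $v$ is regularly realizable.
\end{enumerate}
\end{prop}

\proof We apply Prop.~\ref{det}. The number $h=2g-2+d\kappa$ is divisible by $2(p-1)$, so the Tate twist
is trivial. Since our covers are oriented, $\Nm(\lambda)$ takes values in $\mu$. Finally,
$\det({\rm pr}_*\cL)=\det({\rm pr}_*\FF_q)\otimes\Nm(\cL)$. This proves (i). As $n\equiv m\bmod 2$, it
follows that $\det\cW^\natural=(\det\cW)^{n+1}$ is trivial.

For (ii) it is now enough to show that the geometric monodromy group of $\cW$ contains $\SL_n(\FF_q)$,
because this group is perfect. We work over $\CC$. The curves $C\setminus Z_f$ form a locally trivial
fibration over the space of pairs $(s,s')$ satisfying (P1). The pullback of $\cA$ to the total space has
monodromy group $G$. Indeed, for fixed $y\in C^\circ$, the map $f\mapsto f(y)$ sends a general line of
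pairs birationally onto $\{y\}\times\PP^1$, where the monodromy group is $G$. Hence the monodromy group of
$f^*\cA$ is normal in $G$. It contains an element of $\cC$, so it equals $G$. For general $f$,
Lemma~\ref{induced} shows that $\pi_*f^*\cA$ is of linear type. Thm.~\ref{big} then gives (ii).

For (iii), weak approximation and Section~\ref{conv} give a point $P\in\cP(k)$ whose stalk has the
required local behaviour. By Zariski's theorem, the fundamental group of the part of a general $k$-line
through $P$ which lies in $\cP$ surjects geometrically onto that of $\cP$. On such a line, $\cW^\natural$
defines a regular extension of $k(t)$ with group $\SL_n(\FF_q)$. Hilbert's irreducibility theorem is
compatible with weak approximation \cite{Ekedahl}. So there are infinitely many linearly disjoint
surjective specializations which are close to $P$ at the given places. \Endproof

\subsection{Prescribing complex conjugation.}\label{proofI}
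{\bf Proof of Theorem~I:} We carry out the construction over $\QQ$, with $m'=1$, $S=\{\infty\}$ and
$\Omega_\infty$ as in Prop.~\ref{seeds}~(iii). Thus $m\in\{1,2\}$, according to the parity of $n$. We show
that there is a bounded number $b$ such that every even integer between $b$ and $n-b$ is equal to
$n_-(\cW^\natural_P)$ for some $P\in\cP(\RR)$. The class of an involution in $\SL_n(\FF_q)$ is determined by
the even number $n_-$. So the theorem will follow from Prop.~\ref{main}~(iii), applied to the base change
of $\cP$ to $k$, after $b$ is enlarged to cover both parities and to exclude small $n$.

Choose $y_0\in C^\circ(\RR)$ which maps into $\Omega_\infty$ and at which $\pi$ is finite and unramified.
Then $z=\pi-\pi(y_0)$ is a local coordinate at $y_0$. Near $y_0$, the divisor $\Delta$ consists of $N$ real
branches $x=\xi_i(z)$. There is a number $0<R<1$ such that, for small real $z$, each branch satisfies either
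$|\xi_i|<R$ and $\tau=m$, or $|1/\xi_i|<R$ and $\tau=-m$.

Put $e=D-2g$. For a large real number $T$ consider
$$ \psi(w)=\frac{Q(w)}{Q'(w)},\qquad Q(w)=\prod_{i=1}^e(w-T^i),\qquad Q'(w)=\prod_{i=1}^e(w+T^i). $$
At the points $w_i=T^{i+1/2}$, $0\le i\le e$, the values of $\psi$ alternate in sign, and their absolute
values tend to $1$ as $T\to\infty$. Fix $T$ such that they all exceed $R$. Note that $\psi$ has no pole for
$w>0$, and that $1/\psi(-w)=\psi(w)$.

By Riemann--Roch there are real sections $s_0,\dots,s_e$ of $\cN$ with $s_j=z^j+O(z^{j+1})$ in a local
trivialization. Write $Q=\sum Q_jw^j$ and $Q'=\sum Q'_jw^j$, and put
$$ s=\sum_jQ_j\,\beta^{-j}s_j,\qquad s'=\sum_jQ'_j\,\beta^{-j}s_j\qquad(\beta>0). $$
As $\beta\to0$, the values of $s$ and $s'$ at $z=\beta w$ converge to $Q(w)$ and $Q'(w)$, uniformly for $w$
in compact sets. Fix a small $\beta$. By the intermediate value theorem, the graph of $f=s/s'$ meets each
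branch with $\tau=m$ in each of the $e$ intervals $(\beta w_{i-1},\beta w_i)$. Applying the same argument to
$1/f$, we see that it meets each branch with $\tau=-m$ in each of the intervals $(-\beta w_i,-\beta w_{i-1})$.

This remains true after a small perturbation of $(s,s')$, so we may assume that $f$ is general. Then $Z_f$
contains $Ne$ real points $y$ with
$$ \tau(y)=m\cdot{\rm sgn}\big(\pi(y)-\pi(y_0)\big), $$
and only $\nu+2gN$ further points.

Number all real points $y_1,\dots,y_l$ of $Z_f$ so that $\pi(y_1)<\dots<\pi(y_l)$. Put $\eta_i=1$ if
$\pi(y_i)\ge\pi(y_0)$, and $\eta_i=-1$ otherwise. For $0\le j\le l$, the sequence
$$ -\eta_1,\dots,-\eta_j,\ \eta_{j+1},\dots,\eta_l $$
has at most two changes of sign. Since $\kappa\ge4$, there is a real polynomial $\varphi_j$ of degree $\kappa$
which satisfies (P2) and has these signs at $\pi(y_1),\dots,\pi(y_l)$. Let $W_j$ be the stalk of $\cW$ at
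$(s,s',\varphi_j)$. By Prop.~\ref{real},
$$ \sig(W_0)\ge mNe-m(\nu+2gN),\qquad\sig(W_l)=-\sig(W_0),\qquad|\sig(W_j)-\sig(W_{j-1})|\le2m. $$
As $n-mND$ is bounded, we have $\sig(W_0)\ge n-2b$ for a bounded number $b$. So the sequence $n_-(W_j)$
begins at or below $b$, ends at or above $n-b$, and moves in steps of size at most $m$.

If $m=1$, the sequence takes every value between $b$ and $n-b$. If $m=2$, all its terms are even by
Prop.~\ref{main}~(i), so it takes every even value in this range. Whenever $n_-(W_j)$ is even, $\det W_j$ is
trivial, and $W_j$ is also the stalk of $\cW^\natural$. \Endproof

\begin{rem}\label{limit}
By Prop.~\ref{real} and \eqref{n}, every real stalk of $\cW$ satisfies $n_\pm\ge a(2g-2+d\kappa)/2$. So these
families have no totally real fibres. The classes left open by Theorem~I need a further idea.
\end{rem}

\subsection{Prescribing decomposition groups.}
{\bf Proof of Theorem~II:} Complex places impose no condition, so we omit them from $S$. We may assume that
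$\epsilon<1$.

{\it Step 1: reduction to multiples of one representation.} For $v\in S$ there are only finitely many
isomorphism classes $R_{v,1},R_{v,2},\dots$ of nonzero representations of $G_{k_v}$ of dimension at most $r$.
Choose a prime $m'>q$ such that $(q-1)\sum_i\dim R_{v,i}\le\epsilon m'/2$ for all $v\in S$. Let
$m\in\{m',2m'\}$ have the parity of $n$. If $\sigma_v=\bigoplus_iR_{v,i}^{\,e_i}$, put
$$ M_v^\circ=\bigoplus_iR_{v,i}^{\,j_i},\qquad j_i=(q-1)\Big\lfloor\frac{e_im}{(q-1)n}\Big\rfloor. $$
Then $(1-\epsilon/2)m\le\dim M_v^\circ\le m$, and $(M_v^\circ)^e$ is a direct summand of $\sigma_v$ for every
$e\le n/m$. Add trivial characters to $M_v^\circ$ to obtain a representation $M_v$ of dimension $m$. Its
determinant is trivial.

Suppose that $W$ has dimension $n$ and that $\delta_{M_v}(W)\le\epsilon n/2$. Then $W$ and $\sigma_v$ have a
common direct summand of dimension at least $(1-\epsilon/2)^2n\ge(1-\epsilon)n$. There are only finitely many
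possibilities for $m$ and $(M_v)_{v\in S}$, so we may regard them as fixed. By Prop.~\ref{main}~(iii), it is
enough to find points $P_v\in\cP(k_v)$ with
\begin{equation}\label{goal}
\delta_{M_v}(\cW^\natural_{P_v})\le\epsilon n/2,
\end{equation}
for all large $n\equiv m\bmod2$.

Fix $a$, and let $c_1$ be a constant which serves in Prop.~\ref{seeds}~(ii) for all $M_v$. Since $c_1$ does not
depend on $N$, we can choose the prime $N$ so large that
\begin{equation}\label{Nlarge}
c_1+2a\,c(M_v)\le\epsilon mN/4\qquad\mbox{for all }v\in S.
\end{equation}
Let $\Omega_v$ be the open set of Prop.~\ref{seeds}~(ii), and carry out the construction of
Section~\ref{family}. From now on we work over $K=k_v$ and write $M=M_v$.

{\it Step 2: a comb.} Put $e=D-2g-1$. Choose points $y_1,\dots,y_e\in C^\circ(K)$ which map into $\Omega_v$,
such that the values $z_i=\pi(y_i)$ are finite, distinct, and not branch points of $\pi$. Let $E=\sum y_i$, and
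let $1_E$ be the canonical section of $\mathcal O(E)$.

The bundle $\cN(-E)$ has degree $2g+1$. Choose sections $s_0,s_0'$ of it such that $f_0=s_0/s_0'$ is general,
$s_0'$ does not vanish on $E$, and $\pi(Z_{f_0})$ contains no $z_i$. Choose a section $s_1$ of $\cN$ which has
no zero on $E$, and put
$$ f_\beta=\frac{s_01_E+\beta s_1}{s_0'1_E}. $$
The equation $x\,s_0'1_E=s_01_E+\beta s_1$ defines a flat family $\cX\subset C\times\PP^1_x\times\Aff^1_\beta$.
For small $\beta\ne0$, its fibre is the graph of $f_\beta$. The fibre $X_0$ is the union of the graph of $f_0$
and of the lines $\{y_i\}\times\PP^1$. It has $e$ nodes. The divisor $\Delta$ avoids the nodes and meets $X_0$
transversally, above $C^\circ$. So $\Delta$ cuts out a divisor on $\cX$ which is finite \'etale near $\beta=0$,
and $f_\beta$ satisfies (P1) for small $\beta\neq0$.

{\it Step 3: the twist.} In each of the finitely many classes of $K^\times/K^{\times2}$ choose a small element
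$\eta$, and put
$$ \varphi_\eta(z)=(z-z_1)^\kappa+\eta. $$
If $\eta$ is small enough, then (P2) holds for $f_0$ and $\varphi_\eta$. Moreover, since $\kappa$ is even,
$\varphi_\eta\circ\pi$ is then a nonzero square at $y_2,\dots,y_e$ and in the residue fields of $Z_{f_0}$. Its
value at $y_1$ is $\eta$.

We apply Prop.~\ref{degen} to the sheaf $\cA\otimes\cL(\varphi_\eta\circ\pi)$ on $\cX$. On the lines above
$y_2,\dots,y_e$ the twist is trivial, so each of them has defect at most $c_1$. The cohomology of the line above
$y_1$ and that of the graph of $f_0$ have bounded dimension. Let $W_{\beta,\eta}$ be the stalk of $\cW$ given by
$f_\beta$ and $\varphi_\eta$. Using \eqref{Nlarge} and $mNe\le n$, we find that
$$ \delta_M(W_{\beta,\eta})\le e\,\big(c_1+2a\,c(M)\big)+c_2\le\epsilon n/4+c_2 $$
for all small $\beta\neq0$ and all chosen $\eta$, where $c_2$ is independent of $n$. For large $n$ this is at
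most $\epsilon n/2$.

{\it Step 4: the determinant.} If $m$ is even, then $\cW^\natural=\cW$, and \eqref{goal} is proved. Let $m$ be
odd. As $\beta\to0$, the divisor $Z_{f_\beta}$ tends to $Z_{f_0}+NE$. So for small $\beta$ and all chosen $\eta$,
$$ \prod_{y\in Z_{f_\beta}}\varphi_\eta(\pi(y))\ \in\ \eta^NK^{\times2}=\eta K^{\times2}. $$
Fix such a $\beta$. By Prop.~\ref{main}~(i), $\det W_{\beta,\eta}$ is the product of the quadratic character of
$\eta$ and of a character of order at most two which does not depend on $\eta$. For one of the chosen $\eta$ it
is trivial. For this $\eta$ the stalks of $\cW$ and $\cW^\natural$ agree, and \eqref{goal} follows. \Endproof

\end{document}
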